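\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{question}[theorem]{Question}

\newcommand{\Top}{\mathrm{Top}}
\newcommand{\rx}{\mathrm{Top}^{\mathrm{rx}}}
\newcommand{\nil}{\mathrm{Top}^{\mathrm{nil}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Euler characteristics and retracts of $p$-finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Berman asserts that every function from connected $p$-finite spaces ($p$ varying) to an abelian group extends uniquely to an additive invariant of finite homotopy colimits of $\pi_\ast$-finite spaces. We give a short proof that the extension exists, in full generality, and that it is unique on spaces built from nilpotent $\pi_\ast$-finite spaces. The Yoneda lemma and one unitriangular matrix take the place of iterated M\"obius inversion. We also show that uniqueness as originally stated is false: the value on $B\Sigma_3$ is not determined.
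\end{abstract}

\section{Introduction}
\subsection{The problem}
\noindent Homotopy theory has two ways of counting the points of a space. A finite CW complex has an Euler characteristic. A connected space $X$ whose homotopy groups are finite, and almost all zero, has a homotopy cardinality $\prod_{n\geq 1}|\pi_nX|^{(-1)^n}$ \cite{BaezDolan}. Baez \cite{Baez} asked how the two are related, and Berman \cite{Berman} studied the question in the following setting.

\begin{definition}
A space $X$ is \emph{$\pi_\ast$-finite} if it is connected and its \emph{size} $\prod_{n\geq1}|\pi_nX|$ is finite. It is \emph{$p$-finite} if moreover its size is a power of the prime $p$. Let $\B$ be the set of homotopy types which are $p$-finite for some $p$. (The point occurs in $\B$ once.)

Let $\rx$ be the smallest class of homotopy types which contains $\emptyset$ and the $\pi_\ast$-finite spaces and is closed under homotopy pushouts. Define $\nil\subseteq\rx$ in the same way from the nilpotent $\pi_\ast$-finite spaces.

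A \emph{characteristic function} on such a class is a function $f$ to an abelian group which satisfies $f(\emptyset)=0$ and
$$f(X\cup^h_WY)=f(X)+f(Y)-f(W).$$
The target of the universal characteristic function is denoted $K_0$.
\end{definition}

\noindent Both classes contain all finite CW complexes and all of $\B$. A characteristic function with $f(\ast)=1$ is the Euler characteristic on finite complexes, so the issue is how freely its values on $\B$ may be chosen.

\subsection{Results}

\begin{theorem}
\label{Main}
Let $A$ be an abelian group and $f:\B\to A$ any function.
\begin{enumerate}
\item There is a characteristic function on $\rx$ which extends $f$.
\item There is exactly one characteristic function on $\nil$ which extends $f$.
\end{enumerate}
\end{theorem}

\noindent By the universal property of $K_0$, this is the same as:

\begin{corollary}
The set $\B$ is a basis of $K_0(\nil)$, and a basis of a direct summand of $K_0(\rx)$.
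\end{corollary}

\begin{warning}
The main theorem of \cite{Berman} (Theorem 1.4 there) is statement (1) together with uniqueness on all of $\rx$. We do not prove that uniqueness claim, because it is false. Section 4 gives a short counterexample, and then shows that the claim fails for every $A\neq0$. The $p$-profinite version \cite[Theorem 2.5]{Berman} is true, uniqueness included, and our proof covers it (Remark \ref{OnePrime}).
\end{warning}

\noindent Here is the proof in outline. By the Sullivan conjecture and the Yoneda lemma, \emph{every} contravariant functor from $p$-finite spaces to $\F_p$-vector spaces extends to a cohomology theory. For each $K\in\B$ there is an explicit functor which has dimension $1$ at $K$, and which vanishes at $L$ unless $K$ is a retract of $L$ (Section 2). The Euler characteristics of the resulting theories form a unitriangular integer matrix, which we invert (Section 3).

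The only deep input is Lurie's form of the Sullivan conjecture, which is also the starting point of \cite{Berman}. We use no lemma of that paper. In particular, we do without its reflection onto finite complexes, its posets of quotients, its M\"obius inversion in each degree, its passage through rational coefficients, and its separate argument for assembling the primes.

\subsection{Credit and related work}
\noindent The statement is Berman's. So is the idea of applying Lurie's theorem to obtain a triangular family of invariants indexed by $p$-finite spaces. Yanovski \cite{Yanovski} uses Morava K-theories to extend one particular function, the homotopy cardinality, to finite colimits of $p$-finite spaces for a single odd prime $p$. A footnote of his reports that \cite{Berman} apparently contains a mistake, without locating it. We know of no other proof of Theorem \ref{Main}, and have not seen the counterexample elsewhere.

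Our two tools are adapted from other subjects. Lemma \ref{Detect} is the usual construction of a simple functor from a composition pairing, as in Bouc's work \cite{Bouc}; its role resembles that of Nishida's dominant summands of classifying spaces \cite{Nishida}. Lemma \ref{Sylow} is a Pontryagin--Thom transfer argument with a representation sphere, of a kind familiar in equivariant induction theory (see \cite{MNN}).

\section{Cohomology theories from $p$-finite spaces}
\subsection{The Sullivan conjecture}
\noindent Fix a prime $p$. A \emph{mod $p$ equivalence} is a map inducing an isomorphism on $H_\ast(-;\F_p)$. We recall some standard facts; see \cite{Lurie}.

Let $\Top_p^\wedge$ be the $\infty$-category of $p$-profinite spaces, that is, of pro-objects $Z=\{Z_\alpha\}$ in finite disjoint unions of $p$-finite spaces. The completion functor $X\mapsto\hat X$ from spaces to $\Top_p^\wedge$ preserves colimits, inverts mod $p$ equivalences, and sends a $p$-finite space to itself.

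Let $C_\ast(Z)$, an object of the derived $\infty$-category $D(\F_p)$, be the linear dual of $C^\ast(Z)=\mathrm{colim}_\alpha\, C^\ast(Z_\alpha;\F_p)$. The functor $C^\ast$ takes finite colimits to limits, since it is represented by the spaces $K(\F_p,n)$. So $C_\ast$ preserves finite colimits. On a constant pro-object it gives the usual chains, the homology being finite in each degree.

\begin{theorem}[Lurie {\cite[Lectures 28--29]{Lurie}}]
\label{Sullivan}
For a (connected) $p$-finite space $K$, the functor $Z\mapsto Z^K=\{\Map(K,Z_\alpha)\}$ from $\Top_p^\wedge$ to itself preserves finite colimits.
\end{theorem}

\subsection{Extending functors}

\begin{definition}
A \emph{mod $p$ theory} is a contravariant homotopy functor $h^\ast$ from spaces to $\Z$-graded $\F_p$-vector spaces which vanishes on $\emptyset$, has natural Mayer--Vietoris sequences for homotopy pushouts, and inverts mod $p$ equivalences. Nothing is required of infinite disjoint unions.
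\end{definition}

\begin{proposition}
\label{Extend}
Let $F$ be a contravariant functor from the homotopy category of $p$-finite spaces to $\F_p$-vector spaces. There is a mod $p$ theory whose restriction to $p$-finite spaces is $F$, concentrated in degree $0$.
\end{proposition}

\begin{proof}
Regard $F$ as an object of the stable $\infty$-category $\mathcal D$ of contravariant functors from the $\infty$-category of $p$-finite spaces to $D(\F_p)$. For a space $X$, let $M(X)\in\mathcal D$ be the functor $K\mapsto C_\ast(\hat X^K)$, and set
$$h^n(X)=\pi_0\Map_{\mathcal D}(M(X),\Sigma^nF).$$
Colimits in $\mathcal D$ are computed pointwise, so $M$ preserves finite colimits by Theorem \ref{Sullivan}. It also inverts mod $p$ equivalences. Hence $h^\ast$ is a mod $p$ theory.

If $L$ is $p$-finite, then $M(L)=C_\ast\Map(-,L)$ is the linearization of a representable functor. The Yoneda lemma gives $h^n(L)\cong\pi_0\Sigma^nF(L)$, naturally in $L$. This is $F(L)$ for $n=0$ and zero otherwise.
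\end{proof}

\subsection{The functors $F_K$}
\noindent We write $[K,L]$ for the set of unbased homotopy classes of maps. Retracts are taken in the homotopy category.

\begin{lemma}
\label{Detect}
For each $p$-finite $K$ there is a functor $F_K$ as in Proposition \ref{Extend}, with finite-dimensional values, such that $\dim F_K(K)=1$, and $F_K(L)=0$ unless $K$ is a retract of $L$.
\end{lemma}

\begin{proof}
For $r:L\to K$, define a function $e_r:[K,L]\to\F_p$ by
$$e_r(s)=\begin{cases}1&\text{if $rs:K\to K$ is an equivalence,}\\0&\text{otherwise.}\end{cases}$$
Let $F_K(L)$ be the span of the functions $e_r$. For $a:L'\to L$ we have $e_r(as)=e_{ra}(s)$, so $F_K$ is a subfunctor of $L\mapsto\F_p^{[K,L]}$. The sets $[K,L]$ are finite by obstruction theory. If some $e_r$ is nonzero, then $K$ is a retract of $L$.

Now take $L=K$. Since the homotopy groups of $K$ are finite, $rs$ is an equivalence if and only if $r$ and $s$ both are. So $F_K(K)$ is spanned by a single nonzero function, the indicator function of the self-equivalences.
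\end{proof}

\noindent For $K\in\B$, let $h_K^\ast$ be a mod $p$ theory extending $F_K$, where $p$ is the prime dividing the size of $K$. For $K=\ast$ take $p=2$.

\section{Calculation of K-theory}
\subsection{Finiteness}
\noindent Say that $h^\ast(X)$ is \emph{finite} if the group $\bigoplus_nh^n(X)$ is finite. Before taking Euler characteristics we must check this for arbitrary $\pi_\ast$-finite spaces, whose fundamental groups need not be $p$-groups.

\begin{lemma}
\label{Sylow}
Let $h^\ast$ be a mod $p$ theory, and let a finite group $G$ act on a space $Y$, with homotopy orbits $Y_{hG}$. If $h^\ast(Y_{hP})$ is finite (respectively zero) for every $p$-subgroup $P\leq G$, then so is $h^\ast(Y_{hG})$.
\end{lemma}

\begin{proof}
For a $G$-space $E$, put $k^\ast(E)=h^\ast((Y\times E)_{hG})$, so that $k^\ast(G/H)=h^\ast(Y_{hH})$. The functor $k^\ast$ has Mayer--Vietoris sequences, and it inverts $G$-maps which are mod $p$ equivalences of underlying spaces. We may assume that $G$ is not a $p$-group and, by induction on $|G|$, that $k^\ast(G/H)$ is finite (respectively zero) for all $H\neq G$.

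Let $P$ be a Sylow $p$-subgroup, and let $V\subseteq\mathbb R^{G/P}$ consist of the vectors with coordinate sum zero. The unit sphere $S(V)$ is a finite $G$-CW complex with no $G$-fixed point, so $k^\ast(S(V))$ is finite (respectively zero). It suffices to show that $k^\ast(\ast)\to k^\ast(S(V))$ is injective.

The standard basis vectors project to an orbit of $m=[G:P]$ distinct nonzero points $v_1,\ldots,v_m\in V$. Choose $\epsilon>0$ so that the $\epsilon$-balls around these points are disjoint and miss $0$. Define a $G$-map $t$ from $S^V=V\cup\{\infty\}$ to itself by
$$t(v_j+w)=\frac{w}{\epsilon-|w|}\quad\text{for }|w|<\epsilon,\qquad t=\infty\text{ elsewhere.}$$
It has degree $m$, which is prime to $p$, so $t^\ast$ is an automorphism of $k^\ast(S^V)$. Since $t(0)=t(\infty)$, it follows that the restrictions $k^\ast(S^V)\to k^\ast(\ast)$ to $0$ and to $\infty$ are equal. But $S^V$ is the homotopy pushout of $\{0\}\leftarrow S(V)\to\{\infty\}$, so there is an exact sequence
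$$k^\ast(S^V)\to k^\ast(\ast)\oplus k^\ast(\ast)\to k^\ast(S(V)).$$
The first map lands in the diagonal, so the second is injective on $k^\ast(\ast)\oplus0$.
\end{proof}

\begin{lemma}
\label{Finite}
Let $X\in\rx$. Then $h_K^\ast(X)$ is finite for every $K\in\B$, and zero for all but finitely many $K$.
\end{lemma}

\begin{proof}
By Mayer--Vietoris we may assume that $X$ is $\pi_\ast$-finite. Let $G=\pi_1X$, let $p$ be the prime attached to $K$, and let $Y$ be the $p$-localization of the universal cover of $X$. Localization is functorial \cite{BK}, so $G$ acts on $Y$ and there is a mod $p$ equivalence $X\to Y_{hG}$.

For a $p$-subgroup $P\leq G$, the space $Y_{hP}$ is $p$-finite: its fundamental group is $P$, and its higher homotopy groups are the $p$-parts of those of $X$. By Lemmas \ref{Detect} and \ref{Sylow}, $h_K^\ast(X)$ is finite, and it is zero unless $K$ is a retract of some $Y_{hP}$. In that case $|\pi_nK|\leq|\pi_nX|$ for all $n$. Only finitely many $K\in\B$ satisfy these inequalities, since they leave finitely many choices of homotopy groups, $\pi_1$-actions and $k$-invariants.
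\end{proof}

\subsection{Inverting the matrix}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) Let $\Z\B$ be the free abelian group on $\B$. By Lemma \ref{Finite} and Mayer--Vietoris,
$$\delta(X)=\sum_{K\in\B}\Big(\sum_n(-1)^n\dim h_K^n(X)\Big)\cdot K$$
is a characteristic function $\rx\to\Z\B$. We claim that for $L\in\B$,
$$\delta(L)=L+(\text{an integer combination of proper retracts of }L).$$
Indeed, let $p$ be the prime attached to $K$. If $L$ is $p$-finite, the coefficient of $K$ is $\dim F_K(L)$, and Lemma \ref{Detect} applies. Otherwise $L\to\ast$ is a mod $p$ equivalence. The coefficient is then $\dim F_K(\ast)$, which vanishes unless $K$ is the point, a proper retract of $L$.

Let $u$ be the endomorphism of $\Z\B$ with $u(L)=\delta(L)$ for $L\in\B$. Proper retracts have smaller size, so every element of $\Z\B$ is killed by a power of $1-u$. Thus $u$ has the inverse $\sum_{j\geq0}(1-u)^j$. Extend $f$ linearly to $\Z\B$. Then
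$$\bar f=f\circ u^{-1}\circ\delta$$
is a characteristic function on $\rx$ which agrees with $f$ on $\B$.

(2) Existence follows by restricting $\bar f$. A characteristic function $g$ on $\nil$ is determined by its values on nilpotent $\pi_\ast$-finite spaces, and each of these is a finite product of $p$-finite spaces for distinct primes $p$ \cite{BK}. Suppose $X$ and $Y$ are nilpotent $\pi_\ast$-finite spaces of coprime sizes. The homotopy pushout of $X\leftarrow X\times Y\to Y$ is the join $\Sigma(X\wedge Y)$. It is simply connected, and acyclic by the K\"unneth theorem, hence contractible. So
$$g(X\times Y)=g(X)+g(Y)-g(\ast).$$
By induction on the number of factors, $g$ is determined by its values on $\B$.
\end{proof}

\begin{remark}
\label{OnePrime}
Fix $p$, and let $\mathcal C$ be the closure of the $p$-finite spaces under finite colimits, either in spaces or in $\Top_p^\wedge$. Then every function on $p$-finite spaces extends uniquely to a characteristic function on $\mathcal C$. Uniqueness is immediate. For existence, note that the formula in Proposition \ref{Extend} makes sense on $\Top_p^\wedge$, and repeat the proof of (1) using only $p$-finite $K$, with the prime $p$ attached to the point as well. Lemma \ref{Sylow} is not needed here, since finiteness on the generators is part of Lemma \ref{Detect}.

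The profinite case is \cite[Theorem 2.5]{Berman}. The other case yields the additive extension of homotopy cardinality constructed in \cite{Yanovski} for odd $p$, and also covers $p=2$.
\end{remark}

\section{Failure of uniqueness}
\noindent The proof of Theorem \ref{Main} is complete. We now show that $\nil$ cannot be replaced by $\rx$ in part (2). The argument in \cite[Section 4]{Berman} takes for granted that the $p$-completion of a $\pi_\ast$-finite space is built from $p$-finite spaces. This is true for nilpotent spaces, but the smallest non-nilpotent group already gives a counterexample to the conclusion. Our first statement is independent of Sections 2 and 3.

\begin{proposition}
There is a characteristic function $\rx\to\Z/2$ which vanishes on $\B$ but not on $B\Sigma_3$.
\end{proposition}

\begin{proof}
Let $K(1)$ be the first Morava K-theory at the prime $3$. We use two known calculations. An Eilenberg--Mac Lane space $K(\pi,n)$ with $\pi$ finite and $n\geq2$ is $K(1)$-acyclic \cite{RW}. For a finite group $G$, the module $K(1)^\ast(BG)$ has finite rank, and its Euler characteristic (even rank minus odd rank) is the number $c(G)$ of conjugacy classes of elements of $3$-power order, the identity included \cite{Kuhn,HKR}.

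By the first fact and the Postnikov tower, $X\to B\pi_1X$ is a $K(1)$-equivalence for $\pi_\ast$-finite $X$. So the Euler characteristic $\chi_{K(1)}$ is a characteristic function on $\rx$, with value $c(\pi_1X)$ on such $X$. The rational Euler characteristic $\chi_{\mathbb Q}$ is another, with value $1$ on such $X$.

If $G$ is a $p$-group with $p\neq3$, then $c(G)=1$. If $G$ is a $3$-group, then $c(G)$ is odd, because the sizes of its conjugacy classes are odd numbers with an odd sum. However, $c(\Sigma_3)=2$. Take $\chi_{K(1)}-\chi_{\mathbb Q}$ modulo $2$.
\end{proof}

\noindent No choice of nonzero coefficients restores uniqueness, not even $A=\mathbb Q$.

\begin{proposition}
There is a characteristic function $\rx\to\Z$ which vanishes on $\B$ and takes the value $1$ on $B\Sigma_3$. Hence in Theorem \ref{Main}(1) the value on $B\Sigma_3$ may be prescribed arbitrarily.
\end{proposition}

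\begin{proof}
Let $i:BC_3\to B\Sigma_3$ be induced by the inclusion and $\sigma:BC_3\to BC_3$ by inversion, so that $i\sigma\simeq i$. We use a classical splitting (compare \cite{Holzsager}). Let $j:\Sigma BC_3\to T$ be the inclusion of the first stage in the mapping telescope of $1-\Sigma\sigma$. On reduced mod $3$ homology, $\Sigma i$ and $j$ are the projections onto the $+1$ and $-1$ eigenspaces of $\sigma$. So their sum $\Sigma BC_3\to\Sigma B\Sigma_3\vee T$ is a mod $3$ equivalence. For a mod $3$ theory with $h^\ast(\ast)=0$, we obtain an isomorphism
$$(\Sigma i)^\ast+j^\ast:h^\ast(\Sigma B\Sigma_3)\oplus h^\ast(T)\to h^\ast(\Sigma BC_3).$$

First take $h=h_{BC_3}$. Then $\sigma^\ast=1$, so $j^\ast=0$, because $j$ factors through $1-\Sigma\sigma$. Thus $i^\ast$ is an isomorphism, and $BC_3$ has coefficient $1$ in $\delta(B\Sigma_3)$. By Lemmas \ref{Detect} and \ref{Sylow}, no other $K$ attached to an odd prime occurs. Since $BC_2\to B\Sigma_3$ is a mod $2$ equivalence,
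$$\delta(B\Sigma_3)=\ast+BC_2+BC_3=\delta(BC_2)+\delta(BC_3)-\delta(\ast).$$
So the extensions $\bar f$ of Section 3 satisfy $\bar f(B\Sigma_3)=f(BC_2)+f(BC_3)-f(\ast)$.

Next take $h$ to be the theory obtained from $H^1(-;\F_3)$ by Proposition \ref{Extend}. It is finite on $\rx$ by the proof of Lemma \ref{Finite}; let $g$ be its Euler characteristic. Now $\sigma^\ast=-1$, so the injective map $i^\ast=\sigma^\ast i^\ast$ is zero, and $g(B\Sigma_3)=0$. For $f=g|_\B$, on the other hand, $\bar f(B\Sigma_3)=0+1-0=1$. The required function is $\bar f-g$.
\end{proof}

\section{Questions}
\noindent We have seen that $K_0(\nil)$ is a proper direct summand of $K_0(\rx)$.

\begin{question}
Is the quotient a free abelian group? Does it have a basis represented by non-nilpotent $\pi_\ast$-finite spaces?
\end{question}

\noindent A characteristic function satisfies $f(\Sigma X)=2f(\ast)-f(X)$. So Theorem \ref{Main} implies that $p$-finite spaces $K$ and $L$ are equivalent as soon as $\Sigma^nK\simeq\Sigma^nL$ for some $n$.

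\begin{question}
Can this consequence, or the theorem itself, be proved without any form of the Sullivan conjecture?
\end{question}

\end{document}
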